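\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand\M{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\h}{\lie{h}}
\newcommand{\m}{\lie{m}}
\newcommand{\s}{\lie{s}}
\newcommand{\af}{\lie{a}}
\renewcommand{\k}{\lie{k}}
\renewcommand{\t}{\lie{t}}
\newcommand{\Alc}{\lie{A}}
\newcommand{\on}{\operatorname}
\newcommand{\length}{\on{length}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Vol}{\on{Vol}}
\newcommand\qu{/\kern-.7ex/}
\newcommand{\fus}{\circledast}
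\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Orb}{\Omega^{\mathrm{orb}}}
\newcommand\Sig{\Sigma}
\newcommand\om{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\sloppy

\title[Flat connections and cobordism in arbitrary genus]
{Cobordism for moduli spaces of flat connections on 2-manifolds of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a compact, connected, simply connected, simple Lie group of rank $r$, with maximal torus $T$, Weyl group $W$ and fundamental alcove $\Alc\subset\t_+\subset\t$. Let $\Sig_h^b$ be the compact oriented 2-manifold of genus $h$ with $b$ boundary circles. Flat $G$-connections on $\Sig_h^b$ with boundary holonomies conjugate to $\exp\mu_j$, $\mu_j\in\Alc$, form a moduli space
$$\M(\Sig_h^b,\mu_1,\ldots,\mu_b),$$
which carries the symplectic structure of Atiyah-Bott \cite{AB}. For the three-holed sphere and small $\mu_j$, Jeffrey \cite{J} identified it with a symplectic quotient of a product of coadjoint orbits. Meinrenken and Woodward found that for large $\mu_j$ such a description survives up to cobordism.

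Identify $\g\cong\g^*$ by the inner product for which long roots have length $\sqrt2$. Write $\O_\mu^-$ for the coadjoint orbit of $\mu$ with minus its usual symplectic form, and put $\Waff^+=\{w\in\Waff\,|\,w\Alc\subset\t_+\}$, where $\Waff$ is the affine Weyl group.

\begin{theorem}[Meinrenken-Woodward \cite{MW2,MW3}]\label{Old}
For generic $\mu_j\in\on{int}(\Alc)$ one has a cobordism of oriented orbifolds with closed 2-forms
$$\M(\Sig_0^3,\mu_1,\mu_2,\mu_3)\sim\coprod_{w\in\Waff^+}(-1)^{\length(w)}
(\O_{\mu_1}^-\times\O_{\mu_2}^-\times\O_{w\mu_3}^-)\qu G.$$
\end{theorem}

Their proof gives a manifold cobordism for $\on{SU}(n)$. It applies to spheres with more holes, and allows $\mu_1,\ldots,\mu_{b-1}$ to lie in $\Alc_0=\{\mu\in\Alc\,|\,\la\alpha_{max},\mu\ra<1\}$. To reach positive genus they pass to volumes and integrate over the alcove, recovering Witten's formulas \cite{W}. Intersection numbers have since been computed in all genera \cite{JK,AMW1,AMW2,Me}, and Hamiltonian cobordism has been applied to Duistermaat-Heckman distributions of loop group spaces \cite{L}. Such numbers do not determine an orbifold cobordism class, since the singular strata carry further invariants \cite{Dr}. To our knowledge, no version of Theorem \ref{Old} was known in positive genus.

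We show that the formula holds in every genus, with each handle contributing one factor of a fixed compact symplectic manifold $X$. Let $\Lambda\subset\t$ be the integral lattice, with basis the simple coroots $\alpha_i^\vee$, and let $\Lambda^*\supset\Lambda$ be the weight lattice. Put
$$n_1=\#W/\#(\Lambda^*/\Lambda),\qquad n_2=\ldots=n_r=1.$$
These are integers.\footnote{For $A_r,B_r,C_r,D_r,E_6,E_7,E_8,F_4,G_2$ the order of $\Lambda^*/\Lambda$ is $r+1,4,2^r,4,3,2,1,4,3$.}
Let $S^2_i$ be a sphere of area $1/n_i$, rotated by $T$ with weight $n_i\alpha_i^\vee$, and let $P=S^2_1\times\ldots\times S^2_r$. The image of a moment map $\psi:P\to\t$ is a parallelepiped $p+\sum_i[0,1]\alpha_i^\vee$. Choose $p\in\Lambda$ so that it lies in $\on{int}(\t_+)$. Let $T\times T$ act on $P$ through $t_1t_2^{-1}$, and define
$$X=(G\times G)\times_{T\times T}P.$$
By symplectic induction, $X$ is a symplectic manifold of dimension $2\dim G$, with moment map $[g_1,g_2,y]\mapsto(g_1\cdot\psi(y),-g_2\cdot\psi(y))$. We let $G$ act diagonally.

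\begin{theorem}\label{Main}
Let $h\ge0$ and $b\ge1$. For all regular $\mu\in\Alc_0^{b-1}\times\on{int}(\Alc)$ there is an oriented orbifold cobordism
\begin{multline}\label{MainCob}
\M(\Sig_h^b,\mu_1,\ldots,\mu_b)\sim\\
\coprod_{w\in\Waff^+}(-1)^{\length(w)}
\big(X^h\times\O_{\mu_1}^-\times\ldots\times\O_{\mu_{b-1}}^-\times\O_{w\mu_b}^-\big)\qu G,
\end{multline}
carrying a closed 2-form that restricts to the symplectic forms on the ends.
\end{theorem}

Here \emph{regular} means that all stabilizers occurring in the quotients on both sides are finite. For given $\mu_1,\ldots,\mu_{b-1}$ this holds for all $\mu_b$ outside finitely many hyperplanes. A minus sign reverses the symplectic orientation. Only finitely many terms are non-empty, and no multiples of the two sides are taken. As a consequence, generic moduli spaces of every genus are cobordant to finite unions of toric varieties (Corollary \ref{Toric}).

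Theorem \ref{Old} is proved by reducing a cobordism of Hamiltonian loop group manifolds. For $G_2$ and $h=b=1$ there is no such cobordism, whatever manifold one takes for $X$ (Proposition \ref{G2}), so we compare the quotients directly. For $h\ge1$ the ends of our cobordism are explicit, but the cobordism itself comes from an existence argument. Also, the right hand side of (\ref{MainCob}) then has orbifold points even for $\on{SU}(2)$; we do not claim a manifold cobordism in positive genus.

Section 2 sets up cobordism for group-valued moment maps. In Section 3 we write both sides of (\ref{MainCob}), up to cobordism, as quotients of two spaces with matching $T$-fixed point data. Section 4 compares these quotients modulo torsion, and Section 5 removes the torsion and completes the proof. Section 6 contains applications. The facts on orbifold cobordism that we need are collected in the appendix.

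\section{Quasi-Hamiltonian cobordism}

We use the formalism of Alekseev-Malkin-Meinrenken \cite{AMM}, but as in Ginzburg-Guillemin-Karshon \cite{GGK} we allow degenerate 2-forms. Let $\theta,\bar\theta$ be the left and right invariant Maurer-Cartan forms on $G$, let $d_G=d-\iota(\xi_N)$ be the equivariant differential on a $G$-manifold $N$, and let
$$\chi_G(\xi)=\tfrac1{12}\la\theta,[\theta,\theta]\ra+\tfrac12\la\theta+\bar\theta,\xi\ra.$$
A \emph{q-Hamiltonian $G$-manifold} will mean a compact oriented $G$-manifold $N$ with an invariant 2-form $\om$ and an equivariant map $\Phi:N\to G$ such that $d_G\om=-\Phi^*\chi_G$. Cobordisms are q-Hamiltonian manifolds with boundary. For the group $T$, the condition says that $\om$ is closed and has a $T$-valued moment map. The definition implies that stabilizer algebras satisfy
\begin{equation}\label{Image}
\on{im}(\Phi^*\theta)_x\subset\g_x^\perp .
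\end{equation}
Equality holds under the non-degeneracy axiom of \cite{AMM}, by Proposition 4.1 of that paper.

Suppose $\nu\in\t$, and $e^\nu$ is a regular value of $\Phi$ with centralizer $T$. Then $N_\nu=\Phi^{-1}(e^\nu)/T$ is an orbifold with a closed 2-form. We orient these quotients, and their Hamiltonian counterparts, using fixed orientations of $\g$ and $\t$. The convention is chosen so that a reduction of a symplectic manifold at $\nu\in\on{int}(\t_+)$ receives its symplectic orientation. The normalizer of $T$ preserves the orientations of $N$ and $\g$, so
\begin{equation}\label{Anti}
N_{w\nu}\cong\det(w)\,N_\nu\qquad(w\in W).
\end{equation}
By Sard's theorem, $N\sim N'$ implies $N_\nu\sim N'_\nu$ for almost all $\nu$.

By \cite[Sections 3.3 and 6]{AMM}, there is an invariant 2-form $\varpi$ on $\g$, with zero pull-back to $\t$, such that $\varpi$ and $\beta=\frac12\la\on{pr}_1^*\theta,\on{pr}_2^*\bar\theta\ra\in\Omega^2(G\times G)$ satisfy
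\begin{equation}\label{Forms}
d_G\varpi=d\la\cdot,\xi\ra-\exp^*\chi_G,\qquad
d_G\beta=\on{pr}_1^*\chi_G+\on{pr}_2^*\chi_G-\on{Mult}^*\chi_G .
\end{equation}
Thus a compact oriented Hamiltonian $G$-manifold $(N,\sigma,\Psi)$ has an \emph{exponential} $\exp N=(N,\sigma+\Psi^*\varpi,e^\Psi)$. Likewise, a q-Hamiltonian $G\times G$-manifold has a \emph{fusion}, with the diagonal action, moment map $\Phi_1\Phi_2$ and form $\om+(\Phi_1,\Phi_2)^*\beta$. The fusion of $N_1\times N_2$ is written $N_1\fus N_2$.

The Jacobian of $\exp$ is non-negative. Hence for regular values $\nu\in\on{int}(\Alc)$, the Hamiltonian version of (\ref{Anti}) gives
\begin{equation}\label{ExpRed}
(\exp N)_\nu=\coprod_{l\in\Lambda}N_{\nu+l}
=\coprod_{w\in\Waff^+}(-1)^{\length(w)}(N\times\O^-_{w\nu})\qu G .
\end{equation}
The following is a finite dimensional form of the principle of \cite{MW2} that induction takes products to fusion products.

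\begin{lemma}\label{Fusion}
Let $(N,\sigma,(\Psi_1,\ldots,\Psi_k))$ be a compact oriented Hamiltonian $G^k$-manifold. Exponentiating and then fusing all factors gives a space cobordant to the exponential of $N$ for the diagonal action.
\end{lemma}
\begin{proof}
Let $\Psi=\sum\Psi_i$. On $N\times[0,1]$ put $f_i=(1-s)\Psi_i$ for $i\ge2$, and $f_1=\Psi-\sum_{i\ge2}f_i$. By (\ref{Forms}), the form
$$\sigma+\sum_if_i^*\varpi+\sum_{i\ge2}(e^{f_1}\cdots e^{f_{i-1}},e^{f_i})^*\beta$$
has moment map $e^{f_1}\cdots e^{f_k}$. At $s=0,1$ we obtain the two spaces.
\end{proof}

Fixed points can sometimes be removed by surgery.

\begin{lemma}\label{Surgery}
Let $(Y,\om,\phi)$ be a q-Hamiltonian $T$-manifold. Let $F$ be a union of components of $Y^T$ on which $\phi$ is constant, with normal bundle $F\times V$ for an oriented representation $V$. Suppose $(F,\om)$, with the induced orientation, bounds a compact oriented manifold $Q$ with a closed 2-form. Then
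$$Y\sim\big(Y\setminus(F\times D(V))\big)\cup\big(Q\times S(V)\big),$$
where $D(V)$ and $S(V)$ are the unit disk and sphere.
\end{lemma}
\begin{proof}
Near $F$ write $\phi=\phi(F)e^u$ with $u|_F=0$. By the equivariant Poincar\'e lemma, $\om+u$ differs from the pull-back of $\om|_F$ by $d_T\gamma$, for an invariant 1-form $\gamma$. On $Y\times[0,1]$ subtract $d_T(\kappa\gamma)$, where $\kappa$ is an invariant cut-off function equal to $1$ near $F\times\{1\}$. Near that set the moment map is now constant and the form is pulled back from $F$. Attach $Q\times D(V)$ there, and round the corners.
\end{proof}

\begin{example}\label{Torus}
The poles of $S^2_i$ have moment map values differing by $\alpha_i^\vee\in\Lambda$, and oppositely oriented tangent representations. Lemma \ref{Surgery} with $Q=[0,1]$ shows that $\exp S^2_i$ is cobordant to a 2-torus $A_i$. On $A_i$ the group $T$ acts through the character $n_i\alpha_i^\vee$ and a free circle action, and $A_i$ has area $1/n_i$ by Stokes' theorem. Adding forms and multiplying moment maps, we get
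$$\exp P\sim A:=A_1\times\ldots\times A_r .$$
The $T$-action on $A$ is locally free, the class of the 2-form is rational, and $\Vol(A)=1/n_1$.
\end{example}

\begin{example}\label{Induction}
For a q-Hamiltonian $T$-manifold $(Y,\om,\phi)$, consider $(G\times G)\times_{T\times T}Y$, with $T\times T$ acting through $t_1t_2^{-1}$. It has a unique q-Hamiltonian form that restricts to $\om$ on $Y$ and has moment map $(g_1\phi g_1^{-1},g_2\phi^{-1}g_2^{-1})$. Uniqueness holds because $TY$ and the orbit directions span the tangent space along $Y$. For existence, write $\phi=e^u$ locally and exponentiate the Hamiltonian induction; the local forms agree by uniqueness.

Let $\Ind(Y)$ be the fusion of this space. The construction applies equally to cobordisms. Since $\beta$ pulls back to zero under $t\mapsto(t,t^{-1})$, the form on $\Ind(Y)$ still restricts to $\om$ on $Y$.
\end{example}

\section{Moduli spaces of flat connections}

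Let $D=G\times G$ be the fused double, with the conjugation action and the commutator as moment map. Fix $\mu_1,\ldots,\mu_{b-1}\in\Alc_0$. Then $C_j=\exp\O^-_{\mu_j}$ is the conjugacy class of $e^{-\mu_j}$. Put
$$C=C_1\fus\ldots\fus C_{b-1},\qquad M=D^{\fus h}\fus C,$$
and write points of $M$ as $(a_1,\ldots,a_{2h},c)$. By \cite[Section 9]{AMM}, the space $M$ is non-degenerate and there is a symplectomorphism
$$\M(\Sig_h^b,\mu_1,\ldots,\mu_b)\cong M_{\mu_b}.$$
We orient $D$ by its 2-form at $(e,e)$, and give $M$ the product orientation. This is the orientation of the Liouville form of \cite{AMW2}, and it induces the symplectic orientation on $M_{\mu_b}$.

Our substitute for $D$ is $E=\Ind(A)$, a bundle over $G/T\times G/T$ with fiber $A$. Its base is oriented like that of $X$. The choice is suggested by the Weyl integration formula: replacing one factor $G$ of $D$ by $G/T\times T$ gives $\Ind(T\times T)$ and multiplies volumes by $\#W$, and passing from $T\times T$ to $A$ compensates for this. Put
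$$M'=E^{\fus h}\fus C.$$
Examples \ref{Torus}, \ref{Induction} and Lemma \ref{Fusion} give
$$M'\sim\exp\big(X^h\times\O^-_{\mu_1}\times\ldots\times\O^-_{\mu_{b-1}}\big).$$
Together with (\ref{ExpRed}) this proves:

\begin{proposition}\label{Model}
For almost all $\mu_b$, the quotient $M'_{\mu_b}$ is cobordant, with its 2-form, to the right hand side of (\ref{MainCob}).
\end{proposition}

For $h=0$ we have $M=M'$. Until Section \ref{End} we therefore assume $h\ge1$.

\begin{proposition}\label{Fixed}
\begin{enumerate}
\item If a point $x$ of $M$ or $M'$ is not $T$-fixed, then $\t_x$ lies in the kernel of a root.
\item One has $M^T=F\times C^T$ and $(M')^T=F'\times C^T$, where $C^T$ is finite, $F=(T\times T)^h$, and $F'$ consists of $(\#W)^h$ copies of $A^h$. Along $F\times\{c\}$ and $F'\times\{c\}$ the moment maps have the same constant value. Both normal bundles are trivial, with the same oriented representation $\m^{2h}\oplus T_cC$ as fiber, where $\m=\t^\perp$.
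\item A positive multiple of $F\sqcup(-F')$ bounds an oriented manifold with a closed 2-form extending the given ones.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\t_x$ lies in the kernel of no root, it contains a regular element $\xi$. The points of $D$ and $C_j$ fixed by $\xi$ have all their entries in $T$. If $\xi$ fixes $[g_1,g_2,y]\in E$, then $g_1,g_2$ represent elements $w_1,w_2\in W$. Since $T$ acts locally freely on $A$, we get $w_1^{-1}\xi=w_2^{-1}\xi$, so $w_1=w_2$. The fibers over the points $(w,w)$ are indeed $T$-fixed. This proves (1) and determines the fixed sets.

On $D^T$ and $E^T$ the moment map equals $e$. The normal bundle of $D^T$ is identified with $\m\oplus\m$ by left translation. At $(e,e)$ the two summands are Lagrangian, so the orientation is that of $T^*\m$. The normal bundle of a component of $E^T$ is pulled back from a point of $G/T\times G/T$. It is oriented as $(\m,\sigma)\oplus(\m,-\sigma)$ for an invariant symplectic form $\sigma$, and this symplectic representation is again $T^*\m$. This proves (2).

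The form on $D^T$ is $\la a_1^*\theta,a_2^*\theta\ra$. Its class is integral, and its volume is
$$\det\big(\la\alpha_i^\vee,\alpha_j^\vee\ra\big)=\#(\Lambda^*/\Lambda)=\#W\cdot\Vol(A).$$
So $F$ and $F'$ are parallelizable, with rational classes and equal volumes. Their mixed Pontrjagin numbers therefore agree. These numbers detect $\Omega^{SO}_*(K(\Q,2))\otimes\Q$ (see \cite{CF}), which gives (3).
\end{proof}

One might hope that $M\sim M'$. This is false in general.

\begin{proposition}\label{G2}
For $G=G_2$, the double $D$ is not cobordant, as a q-Hamiltonian manifold, to the exponential of any compact Hamiltonian $G$-manifold.
\end{proposition}
\begin{proof}
Let $H=\on{SO}(3)\subset\on{SU}(3)\subset G_2$. Its centralizer preserves the $H$-fixed line in $\R^7=\R\oplus\C^3$. It thus lies in the extension of $\on{SU}(3)$ by complex conjugation, and equals the symmetric group $S_3=\Z_3\rtimes\Z_2$. On a cobordism, the moment map sends the $H$-fixed set to this finite group. Consider the part over a given element of order three. It is a compact manifold with boundary. It does not meet the exponential, since $\g^H=0$. It meets $D^H=S_3\times S_3$ in half of the $18$ non-commuting pairs. But the boundary of a compact manifold cannot consist of nine points.
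\end{proof}

\section{Localization}

Let $\Orb_*$ be the cobordism ring of oriented orbifolds. In Appendix \ref{Integral} we attach to each closed oriented orbifold $Q$ a linear map
$$I_Q:H^*(Q,\R)\to\Orb_*\otimes\R$$
that obeys Stokes' theorem. Unlike the ordinary integral, it records the singular strata of $Q$. In this section we prove:

\begin{theorem}\label{Rational}
For almost all $\nu\in\Alc$ one has $I_{M_\nu}(e^\om)=I_{M'_\nu}(e^\om)$.
\end{theorem}

For ordinary integrals one could use the localization formula of \cite{AMW1}. We need an argument that uses Stokes' theorem alone.

\subsection{Abelianization}
The pre-image $\Phi^{-1}(T)$ is usually singular. We thicken it as in \cite{Me,LS}, and then perturb it. Since equivariant transversality can be obstructed, a hypothesis is required.

For a point $x$ of a $G$-manifold, let $\rho_x(\xi)=\frac{d}{ds}\big|_{s=0}e^{-s\xi}\cdot x$. Let $\m_x\subset\m$ be the orthogonal complement of the vectors fixed by the stabilizer $T_x\subset T$.

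\begin{proposition}\label{Abelian}
Let $(N,\om,\Phi)$ be a q-Hamiltonian $G$-manifold, and let $e^\nu$ be a regular value with $\nu\in\on{int}(\Alc)$. Suppose $j:N\times\m\to TN$ is a $T$-equivariant bundle map that is injective on each $\m_x$ and equals $\rho$ near $\Phi^{-1}(We^\nu)$. Then there is a closed $T$-invariant submanifold $Y\supset N^T$, with the structure of a q-Hamiltonian $T$-manifold, such that:
\begin{enumerate}
\item $Y_{w\lambda}\cong\det(w)N_\lambda$ for $w\in W$ and $\lambda$ near $\nu$;
\item on $N^T$ the form and moment map are those of $N$, and $TN=TY\oplus j(\m)$ as oriented bundles.
\end{enumerate}
\end{proposition}
\begin{proof}
For small $\delta$, the elements $te^\xi$ with $t\in T$, $\xi\in\m$, $|\xi|<2\delta$ form a tubular neighborhood of $T$ in $G$. On its pre-image $U\subset N$ write $\Phi=\phi\,e^f$, with $\phi:U\to T$ and $f:U\to\m$. Since $f\perp\t$, Equation (\ref{Forms}) shows that
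$$\om-f^*\varpi-(\phi,e^f)^*\beta$$
is closed, with $T$-valued moment map $\phi$. We will take for $Y$ the zero set of a perturbation of $f$.

Call an equivariant $\m$-valued map $u$ \emph{positive} if at every point $x$ of its domain
$$\la d_xu(j_x\xi),\xi\ra>0\qquad\text{for all }0\ne\xi\in\m_x .$$
If this inequality holds at $x$, it holds at nearby points $y$, because $\m_y\subset\m_x$. Invariant functions have zero derivative along $j_x(\m_x)$, so positive maps can be patched by invariant partitions of unity.

At a point where $\Phi=t\in T$ we have $df\circ\rho=1-\Ad_t^{-1}$ on $\m$. For regular $t$ this operator has positive definite symmetric part. After shrinking $\delta$, the map $f$ is therefore positive and submersive on $\phi^{-1}(O')$, for some neighborhood $O'$ of $We^\nu$. Let $O\subset O'$ be a smaller, closed neighborhood.

Let $x\in U\setminus\phi^{-1}(O)$, and let $T\times_{T_x}V$ be a slice neighborhood. Since $T_x$ acts trivially on the tangent space to the orbit, $j_x(\m_x)\subset V$. Choose a $T_x$-equivariant linear map $\pi:V\to\m_x$ with $\pi\circ j_x=\on{id}$ on $\m_x$. Then $[t,v]\mapsto t\cdot(f(x)+\pi v)$ is positive, and within $\delta$ of $f$, near the orbit. Patching gives a positive map $u$ on $U$, with $|u-f|<\delta$, and with $u=f$ near $\phi^{-1}(O)$. Its zeros lie in the interior of the compact set $\{|f|\le\delta\}$.

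Now add to $u$ a $C^1$-small equivariant map that vanishes on $\phi^{-1}(O)$ and on $\{|f|\ge\delta\}$. Positivity persists, as only finitely many stabilizers occur. At any other point $x$, the values of such perturbations span $\m^{T_x}$. By Sard's theorem we can thus arrange that, for each subgroup $S\subset T$, the map
$$u:\{x\in U\,|\,T_x=S\}\to\m^S$$
is transverse to $0$. At a zero $x$, the image of $d_xu$ then contains $\m^{T_x}$, and by positivity it contains $\m_x$. Hence $Y=u^{-1}(0)$ is a compact submanifold, co-oriented by $du$.

Over $O$ it agrees with $\Phi^{-1}(T)$, so (1) follows from (\ref{Anti}). It contains $N^T$ because $\m^T=0$, and (2) follows from positivity.
\end{proof}

Both of our spaces satisfy the hypothesis. Since $M'$ maps equivariantly to $G/T$, its stabilizers $G_x$ are abelian. Thus $\g_x$ is fixed by $T_x$, so $\g_x\cap\m_x=0$ and we may take $j=\rho$.

On $M$, let $j_0(\xi)$ be the left invariant vector field of $\xi$ on the factor $a_1$. For $s\ge0$ and $\xi\in\g$,
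\begin{equation}\label{Estimate}
\big\la a_1^*\theta\big((\rho+sj_0)\xi\big),\xi\big\ra
=(1+s)|\xi|^2-\la\Ad_{a_1}^{-1}\xi,\xi\ra\ge s|\xi|^2 .
\end{equation}
So we may take $j=\rho+sj_0$, where $s\ge0$ is a $T$-invariant function whose zero set is a small neighborhood of $\Phi^{-1}(We^\nu)$ on which $\rho$ is injective.

In both cases, at a $T$-fixed point $j(\m)$ lies in the normal space $\m^{2h}\oplus T_cC$ and projects isomorphically onto the first summand.

\subsection{Wall-crossing}
We combine the wall-crossing method of Guillemin-Kalkman \cite{GK} and Martin \cite{Ma} with affine Weyl anti-symmetry. Szenes-Trapeznikova \cite{ST} use the same combination for Verlinde numbers. For the sake of the induction, the statement involves a subtorus $S\subset T$. Let $\s$ be its Lie algebra and $W_S\subset W$ the pointwise stabilizer of $\s$.

\begin{proposition}\label{Walls}
Let $(Y,\om,\phi)$ be a q-Hamiltonian $T$-manifold on which $S$ acts locally freely, with $\phi(Y)\subset\exp\af$ for a translate $\af\subset\t$ of $\s^\perp$. Suppose that for each $y\in Y$ some root vanishes on $\s+\t_y$. For $\eta\in H_T^*(Y,\R)$ and regular values $e^\nu$ of $\phi:Y\to\exp\af$, put
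$$Y_\nu=\phi^{-1}(e^\nu)/T,\qquad f(\nu)=I_{Y_\nu}(\eta\,e^\om).$$
Then $\sum_{w\in W_S}\det(w)f(w\nu)=0$ for almost all $\nu\in\af$.
\end{proposition}

Note that $W_S$ preserves $\af$. On a regular level set, (\ref{Image}) gives $\t_y\subset\s$, so $T$ acts locally freely. We orient $Y_\nu$ using fixed orientations of $\af$ and $\t$.

\begin{proof}
We use induction on $\dim\af$. If $Y$ is non-empty, some root vanishes on $\s$. Then $S\ne T$, which starts the induction, and $W_S$ contains a reflection.

For each of the finitely many non-zero $\t_y$, every component of its fixed set is mapped into a coset of $\exp((\s+\t_y)^\perp)$. Choose a locally finite $W_S$-invariant family of hyperplanes in $\af$ with rational directions, called walls, such that each component of the pre-image in $\af$ of these cosets is an intersection of walls.

Join two regular values in one chamber by a path $\gamma$ in that chamber, transverse to $\phi$. On the manifold $\{(y,s)\,|\,\phi(y)=e^{\gamma(s)}\}$ the $T$-action is locally free, and $\om+\gamma(s)-\lambda$ is equivariantly closed for each $\lambda\in\af$. Here we identify $\t\cong H^2_T(pt)$. By Stokes' theorem, the polynomial
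$$p(\lambda)=I_{Y_\nu}(\eta\,e^{\om+\nu-\lambda})$$
depends only on the chamber containing $\nu$. On that chamber $f=p$.

Let $\af'$ be a wall with normal vector $\xi\in\s^\perp$, and let $S'$ be the torus with Lie algebra $\s'=\s\oplus\R\xi$. Since $\dim(\t_y\cap\s')\le1$, distinct circles in $S'$ have disjoint fixed sets. Each component of these fixed sets maps into a coset of $\exp(\s'^\perp)$. Let $B$ be the union of the components that map into $\exp\af'$. Let $Y'$ be its unit normal bundle, with $\om,\phi,\eta$ pulled back from $B$. Then $S'$ acts locally freely on $Y'$. If $y'\in Y'$ lies over $y$, then $\s'+\t_{y'}\subset\s+\t_y$. So $(Y',S',\af')$ satisfies the hypotheses.

Let $\nu\in\af'$ lie on no other wall, and be a regular value for the projection of $\phi$ along $\xi$. The pre-image of a short segment $\nu+[-\epsilon,\epsilon]\xi$ with regular end points is a compact manifold. On it, $T$ acts locally freely outside $B$. Remove a tubular neighborhood of $B$ and apply Stokes' theorem. For the polynomials $p_\pm$ of the two adjacent chambers this gives
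$$(p_+-p_-)(\nu+s\xi)=\pm I_{Y'_\nu}(\eta\,e^{-s\xi}e^\om)\qquad(s\in\R),$$
with a sign independent of $\nu$. Denote this jump by $J_{\af',\xi}(\nu,s)$. By induction,
$$\sum_{u\in W_{S'}}\det(u)\,J_{\af',\xi}(u\nu,s)=0$$
for almost all $\nu\in\af'$ and all $s$.

The corresponding jump of $\bar f=\sum_{w\in W_S}\det(w)f\circ w$ is
$$\sum_{w\in W_S}\det(w)\,J_{w\af',w\xi}(w\nu,s).$$
The terms with a given value of $w\xi$ are indexed by a coset $W_{wS'}\,w$, and they cancel by the preceding identity for the wall $w\af'$. So $\bar f$ agrees almost everywhere with a single polynomial on $\af$. This polynomial is periodic under the full lattice $\Lambda\cap\s^\perp$, hence constant. It changes sign under a reflection, hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rational}]
Choose $k>0$ such that $k(F\sqcup(-F'))$ bounds a manifold $Q$ as in Proposition \ref{Fixed}(3). Apply Proposition \ref{Abelian} to $N=k(M\sqcup(-M'))$, at any regular value. For each $c\in C^T$, the corresponding part of $Y^T$ has constant moment map. Its normal bundle in $Y$ is trivial, with fiber
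$$V_c=\m^{2h-1}\oplus T_cC .$$
The oriented representations obtained from $M$ and from $M'$ agree. Indeed, they agree after adding $\m$, and equivariant automorphisms of a $T$-representation without fixed vectors preserve orientation.

Lemma \ref{Surgery} now gives $Y\sim\tilde Y$, where the fixed points have been replaced by the sets $Q\times S(V_c)$. The weights of $V_c$ are roots. Together with Proposition \ref{Fixed}(1), this shows that every stabilizer algebra in $\tilde Y$ lies in the kernel of a root. Proposition \ref{Walls}, with $S=\{e\}$ and $\eta=1$, gives
$$k\,\#W\,\big(I_{M_\lambda}(e^\om)-I_{M'_\lambda}(e^\om)\big)
=\sum_{w\in W}\det(w)\,I_{\tilde Y_{w\lambda}}(e^\om)=0$$
for almost all $\lambda$ near the chosen regular value.
\end{proof}

\section{Construction of the cobordism}

Theorem \ref{Rational} says nothing about torsion. By Proposition \ref{Criterion}, any torsion is already visible after forgetting the 2-forms. We now show that, without their 2-forms, both quotients are boundaries.

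\subsection{Arcs in the alcove}
Let $N$ be $M$ or $M'$, and let $e^\nu$ be a regular value with $\nu\in\on{int}(\Alc)$. Consider an embedded arc $\ell$ from $\nu$ to a point $\nu_0$ of the open facet $\la\alpha_{max},\cdot\ra=1$. We require that $\ell\setminus\{\nu_0\}\subset\on{int}(\Alc)$, and that $\ell$ ends in a segment perpendicular to the facet.

The centralizer of $t=e^{\nu_0}$ is $G_t=HT$, where $H\cong\on{SU}(2)$ is the subgroup belonging to $\alpha_{max}$. Near the conjugacy class of $t$, the set $\Co_\ell=\Ad_G(\exp\ell)$ has the form $G\times_{G_t}t\exp(\h_\epsilon)$, with $\h_\epsilon\subset\h$ a small open ball. So $\Co_\ell$ is a compact submanifold of $G$, whose boundary is the class of $e^\nu$. At any $t\in\exp\ell$, its normal space is the normal space of $\ell$ in $\t$. This is a central subspace of $\g_t$ of dimension $r-1$, and the normal bundle is equivariantly trivial.

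If $\Phi$ is transverse to $\Co_\ell$, then $Z=\Phi^{-1}(\Co_\ell)$ is a compact oriented $G$-manifold with $\partial Z/G=N_\nu$. Remove from $Z$ an invariant neighborhood, with smooth boundary, of the points with infinite stabilizer, and divide by $G$. The result is a cobordism from $N_\nu$ to the quotient of the new boundary, which we call the \emph{link}. It suffices to show that the link bounds.

\begin{proposition}\label{Null1}
The oriented orbifold $M'_\nu$ is a boundary.
\end{proposition}
\begin{proof}
Near the classes in the open facet, the map $G\to\Alc$ followed by orthogonal projection to the facet is smooth. Choose $\nu_0$ to be a regular value of its composition with $\Phi$, and choose the rest of $\ell$ generically. Then $\Phi$ is transverse to $\Co_\ell$. If $x\in Z$ lies over $t\in\exp\ell$, then by (\ref{Image}) the abelian algebra $\g_x\subset\g_t$ meets the normal space of $\Co_\ell$ trivially. Their sum is abelian, so $\dim\g_x\le1$.

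Use the first projection to $G/T$ of the first factor $E$ to write $Z=G\times_TZ_1$. The points of $Z_1$ with infinite stabilizer form a disjoint union of manifolds $B$, each a component of the fixed set of a circle $\exp(\R\xi)\subset T$. The link is the union of the quotients by $T$ of their unit normal bundles.

Let the same circle act a second time, on the first factor $E$ only, by
$$[g_1,g_2,y]\mapsto[g_1,g_2,e^{s\xi}y].$$
This action commutes with $G$ and preserves $\Phi$, so it preserves $Z_1$ and $B$. Consider a point of $B$ with first component $[e,g,y]$. An element $\zeta\in\t$ is tangent to the fiber $A$ there only if $\Ad_g^{-1}\zeta\in\t$, and it then acts on $A$ as $\zeta-\Ad_g^{-1}\zeta$. Since the action on $A$ is locally free, taking $\zeta=\xi$ shows $\Ad_g\xi=\xi$. Hence $\zeta-\Ad_g^{-1}\zeta$ is always perpendicular to $\xi$, and the second action is nowhere tangent to the $T$-orbits in $B$. Therefore $T\times S^1$ acts locally freely on the unit normal bundle, and Lemma \ref{Bounds}(1) applies.
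\end{proof}

\begin{proposition}\label{Null2}
The oriented orbifold $M_\nu$ is a boundary.
\end{proposition}
\begin{proof}
\emph{Step 1: The arc.}
Suppose $\t_x\ne0$, and let $L$ be the centralizer of $\t_x$. Then $x$ lies in $L^{2h}\times\prod_j(C_j\cap L)$, which $\Phi$ maps into finitely many cosets of $[L,L]$. Hence there is a finite set of hyperplanes in $\t$ with rational directions, again called walls, with the following property: if $\Phi(x)=e^\lambda$ with $\lambda\in\Alc$ and $\t_x\ne0$, then $\lambda+\t_x^\perp$ is an intersection of walls. We include the hyperplanes that bound $\Alc$.

Moving $\nu$ slightly, we may assume that it lies on no wall. Choose $\ell$ so that it meets the walls in finitely many points, each lying on only one wall, and is a segment perpendicular to the wall near each of them. Let $\lambda$ be one of these points and $t=e^\lambda$. If $\lambda\ne\nu_0$, let $H\subset T$ be the circle normal to the wall. If $\lambda=\nu_0$, let $H\cong\on{SU}(2)$ be as above.

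Every element of $\g_t$ is $G_t$-conjugate into $\t$, so $\g_x\subset\h$ for all $x\in\Phi^{-1}(t)$. Over the remaining points of $\ell$ the stabilizers are finite. Since equality holds in (\ref{Image}), the map $\Phi$ is transverse to $\Co_\ell$. Near $\Phi^{-1}(\Ad_Gt)$ we have
$$Z=G\times_{G_t}Y,\qquad Y=\Phi^{-1}(t\exp\h_\epsilon).$$
Let $R\subset\Phi^{-1}(t)$ be the compact set of points with infinite stabilizer. We must show that its link in $Y$, taken modulo $G_t$, bounds.

\emph{Step 2: A local model.}
Let $\Gamma$ be the center of $H$, and $K$ the centralizer of $\Gamma$ in $G$. Then $K$ is connected, contains $G_t$, and has $H$ as a normal subgroup. For $H\cong\on{SU}(2)$, normality holds because $\alpha_{max}$ is long, so that the roots of $K$ other than $\pm\alpha_{max}$ are perpendicular to $\alpha_{max}$. Every circle in $H$ contains $\Gamma$, and therefore
$$R\subset Y^\Gamma\subset M^\Gamma=K^{2h}\times C^\Gamma .$$
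The manifold $Y^\Gamma$ is an open subset of a level set of the map $\bar\Phi:M^\Gamma\to K/H$ induced by $\Phi$. By equality in (\ref{Image}), $\bar\Phi$ is a submersion along $Y^\Gamma$.

Left translation identifies the normal bundle of $M^\Gamma$ in $M$ with $(\k^\perp)^{2h}\oplus\mathcal N_C$, where $\mathcal N_C$ is the normal bundle of $C^\Gamma$ in $C$. Along $Y$ we have $TZ=TY\oplus\rho(\g_t^\perp)$, and $\Gamma$ acts trivially on the fibers of $TM/TZ$ over $Y^\Gamma$. So the normal bundle of $Y^\Gamma$ in $Y$ is
$$\mathcal N=\big((\k^\perp)^{2h}\oplus\mathcal N_C\big)\big/\rho(\k^\perp).$$
By (\ref{Estimate}), the maps $(1-s)\rho+sj_0$ are injective on $\k^\perp$ for $0<s\le1$, as $\rho$ itself is. Homotopy invariance of equivariant vector bundles gives a $G_t$-equivariant isomorphism
\begin{equation}\label{Normal}
\mathcal N\cong(\k^\perp)^{2h-1}\oplus\mathcal N_C .
\end{equation}
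The right hand side is pulled back from $C^\Gamma$. Hence any symmetry of $Y^\Gamma$ near $R$ that commutes with $G_t$ and moves only $a_1$ lifts to $\mathcal N$, and so to a neighborhood of $R$ in $Y$.

To keep track of orientations, orient $\k$, $\k^\perp$ and $\k/\h$ arbitrarily. Orient $C^\Gamma$ and $\mathcal N_C$ using the symplectic form of $C\cong\prod_j\O^-_{\mu_j}$. This orients $M^\Gamma$, the level set $Y^\Gamma$, and both sides of (\ref{Normal}) compatibly. Up to one overall sign, the orientation of $Y$ is the product of those of $Y^\Gamma$ and $\mathcal N$.

\emph{Step 3: The case that $H$ is a circle.}
Here $H$ is central in $K$ and $R=Y^\Gamma$. Let $z\in H$ act a second time, by $a_1\mapsto za_1$. This preserves $\Phi$ on $M^\Gamma$ and commutes with $G_t=T$, so it lifts to the unit sphere bundle of $\mathcal N$. If $(t',z)\in T\times H$ fixes a point of that bundle, then $z$ lies in the finite group $H\cap[K,K]$. Since $T$ acts locally freely, so does $T\times H$. The link bounds by Lemma \ref{Bounds}(1).

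\emph{Step 4: The case $H\cong\on{SU}(2)$.}
Write $K=HK'$, where $K'$ commutes with $H$, so that $H\cap K'\subset\{\pm1\}$. The formula
$$\tau(qk')=q^{-1}k'\qquad(q\in H,\ k'\in K')$$
defines an involution of $K$. It reverses orientation, commutes with conjugation, and induces the identity on $K/H$. Applying it to $a_1$ gives an orientation reversing involution of $M^\Gamma$ that preserves $\bar\Phi$.

A point of $R$ is fixed by a circle in $H$. The $H$-components of $a_1$ and $a_2$ lie in this circle, so $\tau$ does not change $[a_1,a_2]$. Hence $\tau$ preserves $R$, and acts on its neighborhood $Y^\Gamma\cap\tau(Y^\Gamma)$. By Step 2 it extends to an orientation reversing, $G_t$-equivariant involution of a neighborhood of $R$ in $Y$. Define the link by a regular level set of a function invariant under $G_t$ and $\tau$. It bounds by Lemma \ref{Bounds}(2).
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{End}
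Let $h\ge0$ and let $\mu$ be regular. Let $Q$ be the disjoint union of the two sides of (\ref{MainCob}), with the orientation of the right hand side reversed. Let $\mu'$ vary in a small ball around $\mu$, inside the product of the open faces of $\Alc$ that contain the $\mu_j$.

Both sides are regular reductions of finite dimensional Hamiltonian manifolds; for the moduli space one uses the cross-sections of \cite{MW1}. So the oriented orbifold $Q$ does not change, and by the Duistermaat-Heckman theorem the class $[\om_{\mu'}]\in H^2(Q,\R)$ is an affine function of $\mu'$. This class is rational when $\mu'$ is rational. On the left hand side this follows from the pre-quantum line bundle \cite{MW1}, and on the right hand side from the rationality of the data defining $X$. In rational linear coordinates $m_i$ of $\mu'$ we thus have
$$[\om_{\mu'}]=x_0+\sum_im_ix_i,\qquad x_0,x_i\in H^2(Q,\Q).$$

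The orbifold $Q$ is a boundary. For $h=0$ this follows from Proposition \ref{Model}, and for $h\ge1$ from Propositions \ref{Model}, \ref{Null1} and \ref{Null2}. By Proposition \ref{Model} and Theorem \ref{Rational}, the polynomial
$$I_Q\Big(\exp\big(x_0+\sum_im_ix_i\big)\Big)$$
vanishes on a dense subset of the ball, and hence identically. Separating degrees in $\Orb_*$ and comparing coefficients, we see that $I_Q$ vanishes on every monomial in $x_0,x_1,\ldots$.

By Proposition \ref{Criterion}, $Q$ bounds an oriented orbifold over which all these classes extend. In particular $[\om_\mu]$ extends. Adding an exact form supported in a collar, we obtain a closed 2-form that restricts to $\om_\mu$ itself. \qed

\section{Toric varieties and volumes}

In genus zero, the following result goes back to \cite{MW2}.

\begin{corollary}\label{Toric}
Let $h,b\ge1$ and $\mu_1,\ldots,\mu_{b-1}\in\Alc_0$. For almost all $\mu_b$, the space $\M(\Sig_h^b,\mu_1,\ldots,\mu_b)$ is cobordant, with its 2-form, to a finite signed union of compact symplectic toric orbifolds.
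\end{corollary}
\begin{proof}
Use the first projection $X\to G/T$ to write $X^h\times\prod_{j<b}\O^-_{\mu_j}=G\times_TN$. The equivariant symplectic form is cohomologous to the form induced from its restriction to $N$. The two Hamiltonian structures are therefore cobordant, and Theorem \ref{Main} gives
$$\M(\Sig_h^b,\mu_1,\ldots,\mu_b)\sim\coprod_{w\in\Waff}(-1)^{\length(w)}N_{w\mu_b},$$
where the reductions are by $T$. By the linearization theorem \cite{GGK,GGK2}, each $N_{w\mu_b}$ is cobordant to a signed union of reductions of the polarized normal bundles of the components of $N^T$. Each component lies in a fiber $P^h$ over a fixed point of a product of flag manifolds. It is a product of some of the spheres $S^2_i$, and its normal bundle is trivial. The corresponding term is thus a product of spheres with a compact torus quotient of some $\C^d$, which is toric.
\end{proof}

By Stokes' theorem, (\ref{MainCob}) also writes the volume and all mixed Pontrjagin numbers of the moduli space as finite alternating sums. We check the simplest case.

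\begin{example}
Let $G=\on{SU}(2)$ and $h=b=1$. Identify $\t\cong\R$ so that $\Alc=[0,1]$ and $\Lambda=2\Z$. Then $n_1=1$, and we may take $\psi(P)=[2,4]$. The quotient $X_s$ is a toric 2-orbifold with moment interval $\{x\in[2,4]\,|\,2x\ge s\}$. Its area is $1$ for $0<s<4$ and $(8-s)/4$ for $4<s<8$. In the second range it has one orbifold point of order two.

The $\Waff^+$-images of $t\in(0,1)$ are $t,\,2-t,\,2+t,\,4-t,\ldots$, with alternating signs. The first four terms cancel, and
$$\Vol\M(\Sig_1^1,t)=\tfrac14\big((4-t)-(2+t)+(2-t)-t\big)=1-t .$$
This is the sum of Witten's series $\frac2\pi\sum_{k\ge1}\frac{\sin(\pi kt)}{k}$.
\end{example}

\appendix
\section{Background on orbifold cobordism}

Orbifolds are taken in Satake's sense. In particular, the quotient of a manifold by a locally free action of a compact group is given its effective orbifold structure. See Druschel \cite{Dr} for oriented orbifold cobordism.

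\subsection{An integral with values in the cobordism ring}\label{Integral}
For a space $B$, let $\Orb_*(B)$ be the cobordism group of closed oriented orbifolds with a continuous map from the underlying space to $B$. This is a generalized homology theory. The proof for manifolds \cite{CF} applies, since the only transversality it requires is the existence of regular values of real-valued functions. Hence by Dold's theorem \cite{Do} there is a natural isomorphism
\begin{equation}\label{Dold}
\Orb_*(B)\otimes\Q\cong H_*(B,\Orb_*\otimes\Q).
\end{equation}
For a closed oriented orbifold $Q$, the identity map defines an element of $\Orb_*(Q)$. Pairing with its image under (\ref{Dold}) defines
$$I_Q:H^k(Q,\R)\to\Orb_{\dim Q-k}\otimes\R .$$
This is additive under disjoint union and changes sign with the orientation. If $Q=\partial Z$, the inclusion represents zero in $\Orb_*(Z)$. By naturality, $I_Q$ then vanishes on all classes that extend over $Z$. This is the form of Stokes' theorem used in Section 4.

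\begin{proposition}\label{Criterion}
Let $x_1,\ldots,x_k\in H^2(Q,\Q)$. Suppose that $Q$ is a boundary, and that $I_Q$ vanishes on all monomials in the $x_i$. Then $Q$ bounds an oriented orbifold over which all the $x_i$ extend.
\end{proposition}
\begin{proof}
The $x_i$ define a map from $Q$ to $B=K(\Q^k,2)$. Since $Q$ bounds, its class lies in the reduced cobordism group of $B$. The reduced integral homology of $B$ is a rational vector space. By the Atiyah-Hirzebruch spectral sequence, so is the reduced cobordism group, which therefore injects into (\ref{Dold}). As $H^*(B,\Q)$ is a polynomial ring on the $k$ universal classes, the hypothesis says that the image vanishes.
\end{proof}

\subsection{Two ways of bounding}
Both of the following constructions are standard.

\begin{lemma}\label{Bounds}
Let a compact connected group $K$ act locally freely on a closed oriented manifold $L$. Then $L/K$ bounds an oriented orbifold in each of the following cases:
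\begin{enumerate}
\item the action extends to a locally free action of $K\times S^1$;
\item the action commutes with an orientation reversing involution.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case take $(L\times D^2)/(K\times S^1)$, with $S^1$ rotating the disk. In the second take $(L\times[-1,1])/(K\times\Z_2)$, with $\Z_2$ reflecting the interval. The involution need not be free.
\end{proof}

\end{document}
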